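# Nonrenormalizability to all orders and spurious fixed points at quantum critical points with two time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The perturbative renormalization group is known to fail at two-loop order at a quantum critical point with two time scales. It is shown that no finite number of additional couplings can repair this failure, and that the critical point predicted at one-loop order need not exist. In the model where the failure was discovered, the leading logarithms satisfy no algebraic differential equation. In the corresponding model of a clean metallic ferromagnet, the one-loop flow has a stable fixed point for $1<d<3$, but the full self-consistent equations have no critical solution at any coupling. In $d=3$ we find the exact threshold for a critical solution to exist at weak coupling. The one-loop logarithmic exponent $1/26$ is replaced by a root of a transcendental equation, approximately $0.151$.

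---

At a quantum critical point in a metal, the order parameter (OP) is not the only slow degree of freedom. Particle-hole excitations are also soft, and they have dynamics of their own. In a ferromagnet their frequency scales with the wave number as $\Omega\sim k^{z_1}$, with $z_1=1$ in clean systems and $z_1=2$ in disordered ones. The OP fluctuations have $\Omega\sim k^{z_2}$, with $z_2=3$ and $z_2=4$, respectively [1–3]. The two modes dress each other. Particle-hole pairs renormalize the stiffness $a(k)$ in the static susceptibility $1/[a(k)k^2]$. OP fluctuations renormalize the coefficient $H(\Omega)$ of the frequency in the particle-hole propagator. Both corrections are logarithmic in $d=z_2$ dimensions.

The renormalization group (RG) normally sums such logarithms by means of finitely many flow equations, and it has been applied in this form to problems with several time scales [3,4]. Belitz, Kirkpatrick, and Rollbühler [5] found that this procedure fails for the disordered ferromagnet, where the two-loop coefficient diverges at the one-loop fixed point (FP). They concluded that additional renormalization constants do not help. They also questioned the one-loop theory of the clean ferromagnet [3], but did not analyze it. The disordered problem can be solved by other means [2,6], and it does have a critical point. Two questions therefore remain. A mismatch at a finite order cannot exclude a larger set of flow equations, so is the theory nonrenormalizable with any finite set? And can the one-loop RG be wrong about the existence of the critical point?

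In this Letter we prove that the answer to both questions is yes, and we determine the behavior of the clean problem at its upper critical dimension. We consider a family of models, Eqs. (5) below, that contains the model of Ref. [5]. Let $\lambda=z_1/z_2<1$, $\epsilon=z_2-d$, and $\ell=\ln(1/k)$. Let $g>0$ and $-rg$ be the coefficients of the one-loop logarithms in $H$ and $a$. The one-loop flow of the running coupling $u$ is

$$
\frac{du}{d\ell}=\epsilon u-(1-r)u^2 . \tag{1}
$$

For $r<1$ and $\epsilon>0$ there is a stable FP with $\eta=-r\epsilon/(1-r)$. For $\epsilon=0$ one finds $a\propto\ell^{-r/(1-r)}$. The disordered ferromagnet has $\lambda=1/2$ and $r=-2/9$, which gives $\eta=2\epsilon/11$ [5]. The clean one has $\lambda=1/3$ and $r=1/27$, which gives $\eta=-\epsilon/26$, and $a\propto\ell^{-1/26}$ in $d=3$ [3].

We call a solution of Eqs. (5) *critical* if $a(k)$ is continuous and positive for all $0<k\le1$. A zero of $a$ would mean that the susceptibility diverges at a nonzero wave number. Our results are as follows.

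**(I)** Let $d=z_2$, and let $h(x)$ be the sum of the leading logarithms of $H$, with $x=(g/z_2)\ln(1/\Omega)$. For both ferromagnets, $h$ is not a component of the solution of any finite system $d\mathbf Y/dx=\mathbf R(\mathbf Y)$ with $\mathbf R$ rational and regular at the initial point. The same holds for every rational $\lambda\in(0,1)$ if $r$ is transcendental. For the two ferromagnets, $h$ satisfies no algebraic differential equation at all.

**(II)** Let $r>0$ and $z_1<d<z_2$. Then there is no critical solution for any $g$. In particular, the stable FP of Eq. (1) is spurious for all $0<r<1$, however small $\epsilon$ is.

**(III)** Let $r>0$ and $d=z_2$, and define

$$
F(s)=(1-s)\,\lambda^{1/s},\qquad r_c=\max_{0<s<1}F(s). \tag{2}
$$

For $r>r_c$ there is no critical solution for any $g$. For $r\le r_c$ and sufficiently small $g$, a critical solution exists, and every critical solution obeys

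$$
a(k\to0)=[\ln(1/k)]^{-\kappa+o(1)},\qquad H(\Omega\to0)=[\ln(1/\Omega)]^{1+\kappa+o(1)} . \tag{3}
$$

Here $\kappa$ is the smallest positive root of

$$
\frac{\kappa}{1+\kappa}=r\left(\frac{z_2}{z_1}\right)^{1+\kappa}. \tag{4}
$$

For $r<r_c$ the $o(1)$ terms can be dropped in favor of constant positive prefactors.

In a renormalizable theory the leading logarithms follow from one-loop flow equations of the type excluded by (I). Roots and logarithms of couplings, such as the $\ln w$ of Ref. [5], are covered, since they can be adjoined to $\mathbf Y$. Result (III) shows that the one-loop RG fails even when the coupling flows to zero. For $\lambda=1/3$ the threshold is $r_c\approx0.0647$, whereas Eq. (1) puts it at $r=1$. The value $r=1/27$ lies below the threshold, and Eq. (4) gives $\kappa\approx0.151$, about four times the one-loop value.

We now define the models and prove these statements. In units where the momentum cutoff and the bare values of $a$ and $H$ equal one, the self-consistent equations at criticality and zero temperature are

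$$
a(k)=1-\frac{rg}{\lambda}\int_k^1dq\,q^{d-1}\int_0^\infty\frac{d\omega}{[q^{z_1}+\omega H(\omega)]^{1+1/\lambda}}, \tag{5a}
$$

$$
H(\Omega)=1+g\int_0^1dq\,\frac{q^{d-1}}{a(q)\,q^{z_2}+\Omega/w}. \tag{5b}
$$

The constant $w>0$ is the bare ratio of the two time scales. For $z_1=2$, $z_2=4$, $r=-2/9$ these are Eqs. (5) of Ref. [5], with $g=3U/4$ in the notation used there. For $z_1=1$, $z_2=3$ they result from the same construction applied to the ballistic and paramagnon propagators of Ref. [3]. The one-loop diagrams are dressed self-consistently, and the prefactors are matched to the one-loop flow. The ratio $r=1/27$ is that of the coefficients $A_a$ and $A_H$ in Ref. [3].

From here on we regard $a$ as a function of $\ell$, and define

$$
I(\ell)=1+g\int_0^\ell d\ell'\,\frac{e^{\epsilon\ell'}}{a(\ell')},\qquad
\frac1{K(\ell)}=\frac{e^{-z_2\ell}}{\lambda}\int_0^\infty\frac{d\omega}{[e^{-z_1\ell}+\omega H(\omega)]^{1+1/\lambda}} . \tag{6}
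$$

A constant $H$ gives $K=H$. Hence $H\ge1$ implies $K\ge1$. Equation (5a) becomes $a'=-rg\,e^{\epsilon\ell}/K$ with $a(0)=1$. The running coupling is $u=I'/I$, and its inverse $V=aIe^{-\epsilon\ell}/g$ obeys the exact equation

$$
V'=1-\epsilon V-r\,I/K,\qquad V(0)=1/g . \tag{7}
$$

The one-loop flow, Eq. (1), results from putting $K=I$.

To prove (I), put $\epsilon=0$ and $y=\ln(1/\Omega)/z_2$. We claim that the terms of order $g^n$ in $a$ and $H$ are $a_n\ell^n+O[(1+\ell)^{n-1}]$ and $h_ny_+^n+O[(1+y_+)^{n-1}]$, with $y_+=\max(y,0)$. This follows by induction on $n$.

In Eq. (5b), an expansion in $a-1$ produces integrals over $\ell$ with weights $[1+e^{z_2(\ell-y)}/w]^{-1-j}$. These differ from the step function $\Theta(y-\ell)$ by terms that decay exponentially in $|\ell-y|$. To leading order, therefore, $H=I(y)$.

In $1/K$, substitute $\omega=\nu e^{-z_1\ell}$, so that $y=\lambda\ell-(\ln\nu)/z_2$. An expansion in $H-1$ produces weights $\nu^j(1+\nu)^{-1-j-1/\lambda}$, against which all powers of $|\ln\nu|$ are integrable. To leading order, therefore, $K=H(y=\lambda\ell)$.

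This completes the induction. It also shows that $A(x)=\sum a_nx^n$ and $h(x)=\sum h_nx^n$ satisfy

$$
h'(x)=\frac1{A(x)},\qquad A'(x)=\frac{-r}{h(\lambda x)},\qquad A(0)=h(0)=1 . \tag{8}
$$

Equivalently, the leading logarithms to all orders obey a flow equation with memory,

$$
\frac{du}{d\ell}=-u^2\left[1-r\exp\int_{\lambda\ell}^{\ell}d\ell'\,u(\ell')\right]. \tag{9}
$$

As a check, expand the exponential to first order. This adds $r(1-\lambda)\ell u^3$ to Eq. (1). For the disordered ferromagnet, in terms of the coupling $\bar u=4u/3$ of Ref. [5], the added term is $-\ell\bar u^3/16$. Since the running value of $\ln w$ is $-2\ell$ to leading order, this is the divergent term $(\bar u^3/32)\ln w$ found there.

The memory can be traded for infinitely many local equations. With $Z_{2j}(x)=h(\lambda^jx)$ and $Z_{2j+1}(x)=A(\lambda^jx)$,

$$
Z_n'=\frac{c_n}{Z_{n+1}},\qquad Z_n(0)=1,\qquad c_{2j}=\lambda^j,\quad c_{2j+1}=-r\lambda^j . \tag{10}
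$$

For $\lambda=1$ this chain closes after two steps. For any $\lambda$, truncating it at $Z_N=1$ reproduces $h$ through order $x^N$. No calculation to a finite order can therefore establish (I), and we turn to the arithmetic of the high orders.

Let $b_n=1/Z_n$, so that $h'=c_0b_1$ and $b_n'=-c_nb_n^2b_{n+1}$. The derivative $h^{(N)}(0)$ is then a homogeneous polynomial of degree $N$ in the $c_n$, with integer coefficients. It has two properties. First, $b_{n+1}$ appears only after $b_n$ has been differentiated, so a monomial that contains $c_t$ contains all of $c_0,\dots,c_t$. Second, for $t\ge1$ the monomial $c_0\cdots c_{t-1}c_t^{\,j}$ has the coefficient $\pm j!$. It arises from differentiating $b_1,\dots,b_{t-1}$ once each, and then differentiating a power of $b_t$ $j$ times.

We measure these monomials with the $p$-adic absolute value. It is defined by $|p^jm/n|_p=p^{-j}$ for integers $m,n$ not divisible by the prime $p$. It obeys $|\alpha+\beta|_p\le\max(|\alpha|_p,|\beta|_p)$, with equality if the two values differ. For the ferromagnets take $p=1/\lambda$ and write $|c_n|_p=p^{e_n}$. Then $e_{2j}=j$, while $e_{2j+1}=j-1$ for $p=2$ and $e_{2j+1}=j+3$ for $p=3$.

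Call an index *high* if it is even for $p=2$, or odd for $p=3$. In both cases a high index $t$ satisfies

$$
e_t>e_i\quad(i<t),\qquad e_{t+1}=e_t+1-p,\qquad e_{t+2}=e_t+1 .
$$

Fix a high index $n\ge3$ and let $N=n+p-1$. A monomial of degree $N$ with largest index $t$, where $1\le t\le N-1$, has an absolute value of at most $p^{E(t)}$, with

$$
E(t)=\sum_{i\le t}e_i+(N-1-t)\max_{i\le t}e_i .
$$

For high $t$ the preceding relations give

$$
E(t+1)-E(t)=1-p<0,\qquad E(t+2)-E(t)=n-2-t . \tag{11}
$$

The maximum of $E$ is thus attained only at $t=n$ and $t=n-2$. The only monomials that reach it are $c_0\cdots c_{n-1}c_n^{\,p-1}$ and $c_0\cdots c_{n-3}c_{n-2}^{\,p+1}$. The coefficient of the first, $\pm(p-1)!$, is not divisible by $p$. The coefficient of the second, $\pm(p+1)!$, is divisible by $p$. The first term is therefore strictly larger than all others, and along this sequence of orders

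$$
|h^{(N)}(0)|_p=p^{E(n)}=p^{N^2/4+O(N)} . \tag{12}
$$

For rational $\lambda$ and transcendental $r$, let $p$ divide the denominator of $\lambda$. Extend $|\cdot|_p$ to $\mathbb Q(r)$ such that $|r|_p=|\lambda|_p^{1/2}$. Then $|c_n|_p=|\lambda|_p^{n/2}$ increases strictly with $n$. The monomial $c_0\cdots c_{N-1}$ dominates, and $|h^{(N)}(0)|_p=|\lambda|_p^{N(N-1)/4}$.

A finite system cannot produce such growth. Adjoining the reciprocals of the denominators makes $\mathbf R$ polynomial. The $N$th derivative of any component at $x=0$ is then an integer polynomial of degree $O(N)$ in a fixed finite set of numbers, namely the initial values and the coefficients of $\mathbf R$. The absolute value $|\cdot|_p$ extends to $\mathbb C$, so these derivatives are bounded by $C^N$ for some constant $C$. This contradicts the growth just found.

For the last assertion in (I) we use a theorem of Sibuya and Sperber [7]. If a power series with algebraic coefficients $h_N$ satisfies an algebraic differential equation, then $|h_N|_p\le e^{O(N)}$ for every $p$. Since $|N!|_p\le1$, Eq. (12) violates this bound. This proves (I).

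For (II) and (III) we work with the full Eqs. (5), without expanding. Let $r>0$ and $\epsilon\ge0$. A critical solution then has $a(\ell)$ positive and nonincreasing, with $a(0)=1$. The following bounds use only these properties and Eq. (5b).

Choose any $m\ge0$ and $\delta>0$, put $\Omega_m=w\,a(m)e^{-z_2m}$, and split the integral in Eq. (5b) at $q=e^{-m}$. For an upper bound, drop $\Omega/w$ above this point and $aq^{z_2}$ below it. For a lower bound, keep only $q>e^{-m}$, where $aq^{z_2}\ge\Omega_m/w$. This gives

$$
H(\Omega)\le J_m\equiv I(m)+\frac{g\,e^{\epsilon m}}{d\,a(m)}\le I(m+1/d)\qquad(\Omega\ge\Omega_m), \tag{13a}
$$

$$
H(\Omega)\ge\frac{I(m)}{1+\delta}\qquad(\Omega\le\delta\,\Omega_m). \tag{13b}
$$

The last step in Eq. (13a) holds because $e^{\epsilon\ell}/a$ is nondecreasing. For the same reason, $\Omega_mJ_m\le w\,[1+g(m+1/d)]\,e^{-dm}$.

Now insert these bounds in Eq. (6). Keeping only $\omega>\Omega_m$ and using Eq. (13a) yields

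$$
K(\ell)\le I(m+1/d)\left\{1+w\,[1+g(m+1/d)]\,e^{z_1\ell-dm}\right\}^{1/\lambda}. \tag{14a}
$$

Using Eq. (13b) for $\omega<\delta\Omega_m$, and $H\ge1$ otherwise, yields

$$
\frac1{K(\ell)}\le\frac{1+\delta}{I(m)}+\left(\frac{e^{-z_1\ell}}{\delta\,\Omega_m}\right)^{1/\lambda}. \tag{14b}
$$

Suppose a critical solution exists. Choose $\mu$ with $z_1/d<\mu<1$, and put $m=\mu\ell-1/d$ in Eq. (14a). The factor in braces tends to one as $\ell\to\infty$, so Eq. (7) implies

$$
V'\le1-\epsilon V-r\,[1-o(1)]\exp\int_{\mu\ell}^{\ell}\frac{d\ell'}{V(\ell')} . \tag{15}
$$

For $\epsilon>0$, Eq. (7) shows that $V\le\max(1/g,1/\epsilon)$. The exponential in Eq. (15) then diverges, and $V'\to-\infty$. This contradicts $V>0$ and proves (II).

For $\epsilon=0$ we use a comparison argument familiar from the oscillation theory of delay equations [8]. Let $\bar s=\limsup V/\ell$, which lies in $[0,1]$. For any $s>\bar s$, the exponential in Eq. (15) eventually exceeds $\mu^{-1/s}$. Hence

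$$
\bar s\le\limsup V'\le1-r\mu^{-1/s}.
$$

Letting $s\to\bar s$ and $\mu\to\lambda$, we find $0<\bar s<1$ and

$$
r\le F(\bar s). \tag{16}
$$

This is impossible for $r>r_c$, which proves the first part of (III).

Next let $\epsilon=0$ and $r\le r_c$. The function $\ln F$ is strictly concave, so $F$ has a single maximum. It is located at the point $s_c$ with $s_c^2=(1-s_c)\ln(1/\lambda)$. Put $L=1/g$, and consider the condition

$$
s_c+(L+\ell)^{-1/2}\le V'(\ell)\le1 . \tag{17}
$$

We show that it reproduces itself for large $L$. Assume that it holds up to some $\ell$, and write $Y=L+\ell$. The constants in the following estimates depend only on $z_1$, $z_2$, and $w$.

On $[0,\ell]$ we have $V(\ell')\ge L+s_c\ell'$. It follows that $I\le Y^{1/s_c}$ and $a=gV/I\ge Y^{-1/s_c}$ there. Take $\delta=1/Y$ and $m=\max(0,\lambda\ell-C_0\ln Y)$. If $m>0$, a sufficiently large constant $C_0$ makes the last term in Eq. (14b) smaller than $Y^{-1-1/s_c}\le1/[YI(m)]$. Thus $K(\ell)\ge I(m)/(1+2/Y)$. This also holds if $m=0$, since $K\ge1$.

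The interval $[m,\lambda\ell]$ has length at most $C_0\ln Y$, and on it $V\ge s_c\lambda Y/2$ for large $L$. Since $(\ln I)'=1/V$, we obtain

$$
K(\ell)\ge I(\lambda\ell)\,[1-O(Y^{-1}\ln Y)] . \tag{18}
$$

Integrating Eq. (17) gives, for $L\ge4$ and $\ell'\le\ell$,

$$
V(\ell')\ge s_c\ell'+2(L+\ell')^{1/2}\ge\sigma\ell',\qquad\sigma\equiv s_c+2Y^{-1/2}.
$$

Hence $I(\ell)/I(\lambda\ell)\le\lambda^{-1/\sigma}$. Because $F$ is stationary at $s_c$,

$$
1-r_c\lambda^{-1/\sigma}=\sigma+\lambda^{-1/\sigma}[F(\sigma)-r_c]=\sigma-O(1/Y).
$$

Combining these estimates, we have for large $L$

$$
1\ge1-r\,\frac{I(\ell)}{K(\ell)}\ge s_c+2Y^{-1/2}-O(Y^{-1}\ln Y)>s_c+Y^{-1/2}. \tag{19}
$$

Equation (19) has two consequences. The first is that every critical solution satisfies Eq. (17) for all $\ell$. Indeed, $V'$ is continuous and exceeds the lower bound at $\ell=0$. By Eqs. (7) and (19), it cannot reach that bound for a first time.

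The second is existence. Let $S$ be the set of Lipschitz functions on $[0,\infty)$ that have $V(0)=L$ and obey Eq. (17) almost everywhere. This set is convex, and compact under locally uniform convergence. For $V\in S$ define $I=\exp\int_0^\ell d\ell'/V$ and $a=gV/I$. Then $a$ is positive and nonincreasing, $a(0)=1$, and $I$ agrees with Eq. (6). Define $H$ and $K$ by Eqs. (5b) and (6), and let

$$
(TV)(\ell)=L+\int_0^\ell d\ell'\,[1-rI(\ell')/K(\ell')] .
$$

By Eq. (19), $T$ maps $S$ into itself. It is continuous by dominated convergence: the integrand in Eq. (5b) is at most $wq^{d-1}/\Omega$, the integrand of $1/K$ is at most its value for $H=1$, and $I/K\le I$. The Schauder–Tychonoff theorem gives a fixed point of $T$. This fixed point obeys Eq. (7), and hence $a'=-rg/K$, so it is a critical solution.

It remains to find the asymptotic behavior. Equation (14a) with $m=\lambda\ell+C_0\ln\ell$, together with $V\ge s_c\ell$, gives the upper bound that matches Eq. (18) at large $\ell$. Therefore

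$$
V'=1-r\,[1+O(\ell^{-1}\ln\ell)]\exp\int_{\lambda\ell}^\ell\frac{d\ell'}{V(\ell')} . \tag{20}
$$

Let $s_*\ge s_c$ be the largest root of $F(s)=r$. Comparison with Eq. (4) shows that $s_*=1/(1+\kappa)$. Equation (16) gives $\bar s\le s_*$.

Now let $\underline s=\liminf V/\ell$, which is at least $s_c$. The argument leading to Eq. (16), applied to Eq. (20) with the inequalities reversed, gives $F(\underline s)\le r$. Since $F$ decreases on $[s_c,1]$, we have $\underline s\ge s_*$. Thus $V/\ell\to s_*$, which implies $I=\ell^{1+\kappa+o(1)}$ and $a=gV/I=\ell^{-\kappa+o(1)}$.

Finally, use Eq. (13a) with $m=y+C_0\ln y$, and Eq. (13b) with $m=y-C_0\ln y$ and $\delta=1/y$. They give $H(\Omega)=I(y)[1+O(y^{-1}\ln y)]$. This establishes Eq. (3).

For $r<r_c$ we can control the prefactors as well. Let $D=V/\ell-s_*$, which tends to zero. Since $s_*>s_c$, we can choose $\gamma$ with $(1-s_*)\ln(1/\lambda)/s_*^2<\gamma<1$. Expanding Eq. (20) in $D$ gives, for $\ell$ larger than some $\ell_1\ge1$,

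$$
|V'-s_*|\le\gamma\max_{[\lambda\ell,\ell]}|D|+\ell^{-1/2}.
$$

Choose $0<\theta<1/2$ such that $\gamma\lambda^{-\theta}<1-\theta$. Then choose $M$ so large that $\gamma\lambda^{-\theta}M+1<(1-\theta)M$, and that

$$
|V-s_*\ell|<M\ell^{1-\theta} \tag{21}
$$

on $[\lambda\ell_1,\ell_1]$. At a first point where Eq. (21) became an equality, we would have $|V'-s_*|<(1-\theta)M\ell^{-\theta}$. The left side of Eq. (21) would then be growing more slowly than the right side, which is impossible. So Eq. (21) holds for all larger $\ell$, and $1/V=(1+\kappa)/\ell+O(\ell^{-1-\theta})$. The remainder is integrable. Hence $I/\ell^{1+\kappa}$ and $a\ell^{\kappa}$ have finite positive limits, which completes the proof of (III).

These results have a common physical origin. A particle-hole pair with wave number $k$ has a frequency of order $k^{z_1}$. At that frequency it has been dressed only by OP fluctuations with wave numbers above $k^\lambda$. The stiffness at scale $\ell$ therefore responds to the value of $H$ at the earlier scale $\lambda\ell$. For $r>0$ it is the growth of $H$ that keeps $a$ positive, and the one-loop RG overestimates this protection by the factor $I(\ell)/I(\lambda\ell)$. At the upper critical dimension this factor tends to the constant $\lambda^{-1-\kappa}$, which changes the exponent and the threshold. Below that dimension it grows without bound, and the critical point is lost.

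A rescaled argument of this kind already enters the solution of the disordered problem by Kirkpatrick and Belitz [2,6]. That work includes $d=4$, and we claim no new asymptotics for the disordered case. For the clean case, Chubukov, Pépin, and Rech [9] argued that a negative nonanalytic term destabilizes the critical point for all $d\le3$. Maslov and Chubukov [10] found that mass renormalization weakens the corresponding field dependence to a double logarithm in $d=3$. Equation (8) gives the analogous result, $A=1-(r/\lambda)\ln(1+\lambda x)$, if the feedback of $a$ on $H$ is omitted. That feedback is what produces the FP of Ref. [3]. Results (II) and (III) include it to all orders. They confirm the instability for $d<3$, and show that in $d=3$ it is avoided at weak coupling exactly when $r\le r_c$.

In summary, the two-loop divergence found in Ref. [5] reflects an obstruction that no finite set of flow equations can remove. In the clean version of the model, the one-loop FP is spurious for $1<d<3$, and the one-loop exponent in $d=3$ is replaced by Eq. (4). These are statements about Eqs. (5). For clean electrons we have not shown that these equations are exact, and they omit pairing and the quartic OP coupling. The latter can make the transition first order, as is commonly observed [3,11], so a critical solution is necessary within the model but not sufficient for a continuous transition. Corrections that only change the ratio of the one-loop coefficients are covered, since (II) and (III) hold for every $r>0$.

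---

[1] J. A. Hertz, Phys. Rev. B **14**, 1165 (1976).

[2] D. Belitz, T. R. Kirkpatrick, M. T. Mercaldo, and S. L. Sessions, Phys. Rev. B **63**, 174428 (2001).

[3] D. Belitz and T. R. Kirkpatrick, Phys. Rev. Lett. **89**, 247202 (2002), in particular Eqs. (10) and (12); T. R. Kirkpatrick and D. Belitz, Phys. Rev. B **67**, 024419 (2003).

[4] T. Meng, A. Rosch, and M. Garst, Phys. Rev. B **86**, 125107 (2012).

[5] D. Belitz, T. R. Kirkpatrick, and J. Rollbühler, Phys. Rev. Lett. **93**, 155701 (2004); arXiv:cond-mat/0406350.

[6] T. R. Kirkpatrick and D. Belitz, Phys. Rev. B **45**, 3187 (1992).

[7] Y. Sibuya and S. Sperber, Ann. of Math. **113**, 111 (1981).

[8] I. Győri and G. Ladas, *Oscillation Theory of Delay Differential Equations* (Clarendon, Oxford, 1991).

[9] A. V. Chubukov, C. Pépin, and J. Rech, Phys. Rev. Lett. **92**, 147003 (2004).

[10] D. L. Maslov and A. V. Chubukov, Phys. Rev. B **79**, 075112 (2009).

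[11] M. Brando, D. Belitz, F. M. Grosche, and T. R. Kirkpatrick, Rev. Mod. Phys. **88**, 025006 (2016).
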